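\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{\Large\bf Biased Vicious Walkers with Free Ends:\\
Exact Correlations and a Boundary Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\bf Abstract\end{center}
\noindent
We study $N$ vicious walkers which take $M$ simultaneous steps and end at free
positions. Each step has its own bias, and the gaps between alternate end
points carry a fugacity $c$. We show that all space-time correlation functions
are Pfaffians whose kernel is given in closed form by two consecutive
orthogonal polynomials. When $N$ is even and proportional to $M$, and the biases
are not too strong, we obtain the density and the bulk correlations of the end
points. We also prove that the rightmost walker has GSE fluctuations for $c<1$,
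crossover fluctuations for $c-1=O(N^{-1/3})$, and Gaussian fluctuations for
$c>1$.

\section{Introduction}

The vicious walkers of Fisher \cite{F} are random walks conditioned never to
meet. With free end points they are equivalent to symmetric plane partitions
in a box, and they form a lattice version of the orthogonal ensembles of random
matrices. Nagao and Forrester \cite{NF} expressed the correlation functions of
the end points of unbiased walkers as quaternion determinants built from
symmetric Hahn polynomials. They left open the scaling limits in which the
numbers of walkers and of steps grow together.

Let walker $j$ start at $x_j(0)=j-1$, $j=1,\dots,N$. At time $t=1,\dots,M$
each walker moves one site to the right with probability $p_t\in(0,1)$, and
stays put with probability $q_t=1-p_t$. (The coordinate $2x-t$ turns this into
a left-right walk.) We discard the configurations in which two walkers meet,
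weight the others by $c^{\nu}$ with $c>0$, and normalize. Here, with
$x_j=x_j(M)$,
\begin{equation}
\nu=\begin{cases}
\sum_{j=1}^{m}(x_{2j}-x_{2j-1}-1), & N=2m,\\[2pt]
x_1+\sum_{j=1}^{m}(x_{2j+1}-x_{2j}-1), & N=2m+1.
\end{cases}
\end{equation}
This is the number of odd columns of the partition formed by the
displacements. We assume $m\ge1$. The correlation function
$\rho(t_1,y_1;\dots;t_n,y_n)$ is the probability that the indicated distinct
space-time points are all visited. The result of \cite{NF} is the case
\begin{equation}\label{NFcase}
p_1=\dots=p_M=\tfrac12,\qquad c=1,\qquad t_1=\dots=t_n=M .
\end{equation}

Since then the multi-time correlations have been found in the Brownian limit
\cite{NKT}, and other discrete orthogonal ensembles have been treated at a
single time \cite{BS,FLSY,T}. Arbitrary biases and the fugacity $c$ are allowed
in the Pfaffian Schur process \cite{R,SI,BR}. Its edge shows a transition from
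GSE to Gaussian behaviour \cite{BaR2,BBCS}, and Pfaffian bulk limits have been
obtained for it in \cite{BBNV}. That process, however, places no bound on the
number of rows. It corresponds to $N=\infty$, and does not contain
(\ref{NFcase}). For finite $N$ the partition function is known for general
parameters \cite{G,St,BaR1,HKKO}. In the unbiased case with $c=1$ the limit
shape was found in \cite{P}, and the correlation of a gap with the free boundary
in \cite{CK}.

Our purpose is to remove all three restrictions in (\ref{NFcase}) while keeping
$N$ finite. The main result is the kernel (\ref{K})--(\ref{R}) for even $N$,
with its counterpart (\ref{odd1})--(\ref{odd2}) for odd $N$. It is built from
two consecutive polynomials orthogonal with respect to
\begin{equation}\label{W}
W(\sigma)=\frac2\pi\sqrt{1-\sigma^2}\,\prod_{t=1}^M(1-v_t\sigma^2),
\qquad v_t=4p_tq_t,\qquad -1\le\sigma\le1 .
\end{equation}
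The variable $\sigma$ is a function of the momentum of a walker, rather than of
its position. The kernel is explicit enough to give the limit $N\propto M$ for
an arbitrary, possibly irregular, sequence of biases satisfying
(\ref{hyp}). We obtain the density and the bulk correlations
(\ref{theta})--(\ref{bulkK}), and the three laws
(\ref{GSE}), (\ref{cross}), (\ref{gauss}) for the rightmost walker. The
limiting edge distributions themselves are those of \cite{TW,BaR2}.

Two earlier ideas are used. The splitting of a skew-symmetric Toeplitz matrix
into even and odd parts is due to Gordon \cite{G}, who applied it to the
Pfaffian; we apply it to the inverse. The expression of a tiling kernel through
a Christoffel--Darboux kernel in the momentum variable follows the determinantal
theory of Duits and Kuijlaars \cite{DK}.

The polynomials are introduced in \S2, and the correlation functions are
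evaluated in \S3. The scaling limits are derived in \S4.

\section{Orthogonal Polynomials for the Steps}

Let $[z^x]$ denote the coefficient of $z^x$, and put
\begin{equation}
\phi_t(z)=\prod_{r\le t}(q_r+p_rz),\quad \phi=\phi_M,\quad
\psi_t=\frac{\phi}{\phi_t},\quad
\sigma=\frac{z^{1/2}-z^{-1/2}}{2i}.
\end{equation}
Thus $\sigma=\sin(\theta/2)$ for $z=e^{i\theta}$, and
$\phi(z)\phi(1/z)=\prod_t(1-v_t\sigma^2)$. The even polynomials in $\sigma$ are
the Laurent polynomials in $z$ invariant under $z\mapsto1/z$.

Let $P_n(\sigma)$ be the monic orthogonal polynomials for (\ref{W}), and put
$h_n=\int P_n^2W\,d\sigma$ and $h=h_{2m-1}$. The polynomial $P_n$ has the
parity of $n$. For unbiased walkers it is the Gegenbauer polynomial of
parameter $M+1$. For the area weighting $p_t/q_t=q^{M+1-t}$, $0<q<1$, the
substitution $\sigma=\cos\vartheta$ gives
$W\,|d\sigma|\propto|(e^{2i\vartheta};q)_{M+1}|^2d\vartheta$, so that $P_n$ is
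the continuous $q$-ultraspherical polynomial of parameter $q^{M+1}$.

We also need $C_n(\zeta)=\int P_n(\sigma)W(\sigma)\,d\sigma/(\sigma-\zeta)$. We
write $C_n^{+}$ and $C_n^-$ for its continuations through $(-1,1)$ from the
upper and the lower half plane. Then
\begin{equation}\label{wr}
C_n^+-C_n^-=2\pi i\,P_nW,\qquad P_{2m}C^+_{2m-1}-P_{2m-1}C^+_{2m}=-h .
\end{equation}

To include the fugacity, define
\begin{equation}
e(j)=\sgn(j)\,c^{|j|-1},\qquad \hat e(z)=\sum_{j\in\mathbb Z}e(j)z^j,\qquad
\omega(z)=\hat e(z)\phi(z)\phi(1/z),
\end{equation}
\begin{equation}
\Delta=(1-cz)(1-c/z)=4c(\sigma^2-\sigma_c^2),\qquad
\sigma_c=\sigma|_{z=c}=\frac{i(1-c)}{2\sqrt c}.
\end{equation}
The formal series $\hat e$ and $\omega$ change sign under $z\mapsto1/z$, and
$\Delta\hat e=z-1/z$. For $c\ne1$ let $e^\circ(j)$ be the Laurent coefficients
of $(z-1/z)/\Delta$ on the unit circle. Then $e=e^\circ$ if $c<1$, while
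\begin{equation}\label{eo}
e(j)=e^\circ(j)+(c^j-c^{-j})/c\qquad(c>1).
\end{equation}
On even polynomials $f(\sigma)$ we introduce the functional
${\cal L}(f)=-\frac12[z^0](z-1/z)\,\omega f$. Integrating over the unit circle,
and using continuity at $c=1$, we find
\begin{equation}\label{L}
{\cal L}(f)=4\int_{-1}^1\frac{\sigma^2f}{\Delta}\,W\,d\sigma
+{\bf 1}_{c>1}\,(1-c^{-2})\,\phi(c)\phi(1/c)f(\sigma_c).
\end{equation}
Hence $\cal L$ is positive definite. Let $Q_j$ be its monic even orthogonal
polynomial of degree $2j$, and put $\eta_j={\cal L}(Q_j^2)$ and $Q=Q_m$.

By (\ref{L}), both $P_{2m}$ and $P_{2m-1}/\sigma$ are $\cal L$-orthogonal to
$\Delta f$ for every even $f$ of degree at most $2m-4$. These $\Delta f$
together with $1$ span the even polynomials of degree at most $2m-2$. It follows
that ${\cal L}(P_{2m-1}/\sigma)\neq0$, since otherwise $P_{2m-1}/\sigma$ would
be orthogonal to itself. Moreover
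\[
c\,{\cal L}(P_{2m})=\sigma_cC^+_{2m}(\sigma_c),\qquad
c\,{\cal L}(P_{2m-1}/\sigma)=C^+_{2m-1}(\sigma_c).
\]
This follows from (\ref{L}) and parity for $c<1$, and by analytic continuation
for all $c>0$. Using (\ref{wr}) we obtain
\begin{equation}\label{Q}
Q=P_{2m}+\lambda\,\frac{P_{2m-1}}{\sigma},\qquad
\lambda=-\sigma_c\frac{C^+_{2m}(\sigma_c)}{C^+_{2m-1}(\sigma_c)},\qquad
Q(\sigma_c)=-\frac{h}{C^+_{2m-1}(\sigma_c)} .
\end{equation}
In particular $\lambda=0$ at $c=1$.

Next put
\begin{equation}\label{B}
B(\sigma)=\Delta\,\frac{P_{2m-1}(\sigma)}{h\,\sigma}.
\end{equation}
By (\ref{L}), ${\cal L}(BQ_j)=4\delta_{j,m-1}$ for $j<m$. Therefore
$B=(4c/h)Q_m+(4/\eta_{m-1})Q_{m-1}$, and the Christoffel--Darboux formula reads
\begin{equation}\label{CD}
\sum_{j<m}\frac{Q_j(\sigma)Q_j(\sigma')}{\eta_j}
=\frac{Q(\sigma)B(\sigma')-B(\sigma)Q(\sigma')}{4(\sigma^2-\sigma'^2)} .
\end{equation}
The same formula holds at $c=0$, where $\Delta=1$ and $Q=P_{2m+1}/\sigma$. By the
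three-term recurrence, $Q$ may then be replaced by $P_{2m}$ in (\ref{CD}).

\section{Correlation Functions}

\subsection{Pfaffian Form}

We first recall the Pfaffian Eynard--Mehta theorem \cite[Lemma 1.8 and Theorem
1.9]{BR}. Let an even number of particles on a finite set have the weight
\begin{equation}\label{EM}
\det[f_i(x_j(0))]\prod_{t=1}^M\det[T_t(x_i(t-1),x_j(t))]\;
\Pf[E(x_i(M),x_j(M))],
\end{equation}
where $E$ is skew-symmetric. Put $\Phi_i(t,\cdot)=f_iT_1\cdots T_t$,
$U_t=T_{t+1}\cdots T_M$, $\Psi_i(t,\cdot)=U_tE\,\Phi_i(M,\cdot)$ and
$A_{ij}=\sum_x\Phi_i(M,x)\Psi_j(M,x)$. The total weight is $\Pf A$. If it is not
zero, then
\begin{equation}\label{pf}
\rho(t_1,y_1;\dots;t_n,y_n)=\Pf\big[K(t_i,y_i;t_j,y_j)\big]_{i,j=1}^n ,
\end{equation}
where the $2\times2$ kernel has $K_{21}(s,x;t,y)=-K_{12}(t,y;s,x)$ and
\begin{equation}\label{EMK}
\begin{split}
K_{11}(s,x;t,y)&=\Phi(s,x)^TA^{-T}\Phi(t,y),\\
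K_{12}(s,x;t,y)&=\Phi(s,x)^TA^{-T}\Psi(t,y)
 -{\bf 1}_{t<s}(T_{t+1}\cdots T_s)(y,x),\\
K_{22}(s,x;t,y)&=\Psi(s,x)^TA^{-T}\Psi(t,y)-(U_sEU_t^T)(x,y).
\end{split}
\end{equation}
(We have changed the signs of both $K_{11}$ and $K_{22}$, which does not affect
(\ref{pf}).) The kernel does not depend on the choice of basis in the span of the
$f_i$.

For even $N$ the walkers have the weight (\ref{EM}) on a sufficiently large
interval of $\mathbb Z$, with
\[
f_i(x)=\delta_{x,i}\ \ (0\le i<N),\qquad T_t(x,y)=[z^{y-x}](q_t+p_tz),\qquad
E(x,y)=e(y-x).
\]
The determinants impose nonintersection. The identity
$\Pf[e(x_j-x_i)]=c^\nu$ follows by induction, on subtracting $c^{x_2-x_1}$ times
the second row and column from the first.

For a sequence $f$ write $\hat f(z)=\sum_xf(x)z^x$. The operator $E$ multiplies
$\hat f$ by $-\hat e$. Hence $\Phi_i(t,\cdot)$ and $\Psi_i(t,\cdot)$ have the
generating functions $z^i\phi_t(z)$ and $z^i\chi_t(z)$, where
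\begin{equation}
\chi_t(z)=-\hat e(z)\,\phi(z)\,\psi_t(1/z).
\end{equation}

\subsection{Skew Orthogonal Polynomials}

The matrix $A$ is given by $A_{ij}=\langle z^i,z^j\rangle$, where
\begin{equation}\label{skew}
\langle f,g\rangle=[z^0]\,\omega(z)f(z)g(1/z).
\end{equation}
The polynomials
\[
R^{\pm}_j(z)=(z\pm1)\,z^{m-1}Q_j(\sigma),\qquad 0\le j<m,
\]
form a basis of the polynomials of degree less than $2m$. The products
$R_j^\pm(z)R_l^\pm(1/z)$ with equal signs are invariant under $z\mapsto1/z$,
whereas $\omega$ changes sign. Since also $(z+1)(1/z-1)=-(z-1/z)$, we get
\begin{equation}
\langle R^+_j,R^+_l\rangle=\langle R^-_j,R^-_l\rangle=0,\qquad
\langle R^+_j,R^-_l\rangle=2{\cal L}(Q_jQ_l)=2\eta_j\delta_{jl}.
\end{equation}
Thus the basis is skew orthogonal. With $\sigma'=\sigma|_{z=w}$, the generating
function $R(z,w)=\sum_{i,j}z^i(A^{-T})_{ij}w^j$ is
\begin{equation}\label{Rsum}
\sum_{j<m}\frac{R_j^+(z)R_j^-(w)-R_j^-(z)R_j^+(w)}{2\eta_j}
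=(w-z)(zw)^{m-1}\sum_{j<m}\frac{Q_j(\sigma)Q_j(\sigma')}{\eta_j}.
\end{equation}

\subsection{The Case $N$ Even}

We insert (\ref{CD}) and $4(\sigma^2-\sigma'^2)=(w-z)(zw-1)/(zw)$ into
(\ref{Rsum}), and substitute the result into (\ref{EMK}). This gives the main
formula.

{\it For $N=2m$, arbitrary $p_1,\dots,p_M$ and every $c>0$, the correlation
functions are the Pfaffians (\ref{pf}) with
\begin{equation}\label{K}
\begin{split}
K_{11}(s,x;t,y)&=[z^xw^y]\,\phi_s(z)\phi_t(w)R(z,w),\\
K_{12}(s,x;t,y)&=[z^xw^y]\,\phi_s(z)\chi_t(w)R(z,w)
 -{\bf 1}_{t<s}[z^{x-y}]\,\phi_s(z)/\phi_t(z),\\
K_{22}(s,x;t,y)&=[z^xw^y]\,\chi_s(z)\chi_t(w)R(z,w)
 -[z^{y-x}]\,\psi_s(z)\psi_t(1/z)\hat e(z).
\end{split}
\end{equation}
Here $R$ is the polynomial
\begin{equation}\label{R}
R(z,w)=(zw)^m\,\frac{Q(\sigma)B(\sigma')-B(\sigma)Q(\sigma')}{zw-1},
\end{equation}
and $Q$, $B$ are given by (\ref{Q}) and (\ref{B}).}

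For the end points we drop the labels $s=t=M$, and rewrite the kernel in terms of
single sums. Define real, finitely supported sequences $a,b$ by
\begin{equation}
\hat a=\frac{\phi(z)z^mP_{2m}(\sigma)}{\sqrt h},\qquad
\hat b=\frac{\phi(z)z^mP_{2m-1}(\sigma)}{\sigma\sqrt h},
\end{equation}
and put
\begin{equation}
\alpha=a+\lambda b,\qquad\beta=E\alpha,\qquad b'(x)=b(x+1)-b(x-1).
\end{equation}
A function of $z$ acts on sequences by multiplying the generating function, so
that $E\Delta b=b'$. Finally let
\[
\{f,g\}(x,y)=\sum_{n\ge1}f(x+n)g(y+n),\qquad D=\{a,b\}-\{b,a\}.
\]
Expanding $1/(zw-1)$ in powers of $1/(zw)$, we find
\begin{equation}\label{end}
\begin{split}
K_{11}&=\{\alpha,\Delta b\}-\{\Delta b,\alpha\},\qquad
K_{12}=\{\alpha,b'\}-\{\Delta b,\beta\},\\
K_{22}&=\{\beta,b'\}-\{b',\beta\}-e(y-x).
\end{split}
\end{equation}
For $c<1$ the rearrangements are absolutely convergent. If $\alpha$ and $b$ are
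held fixed and $c$ varies only in $\Delta$ and $E$, both sides are polynomials in
$c$. Hence (\ref{end}) holds for all $c$. The identity
$(\Delta(w)-\Delta(z))/(zw-1)=c(1/w-1/z)$ gives the alternative forms
\begin{equation}\label{end2}
\begin{split}
K_{11}(x,y)&=\Delta_yD(x,y)+c\,\big(b(x)\alpha(y+1)-b(x+1)\alpha(y)\big),\\
K_{12}(x,y)&=D(x,y+1)-D(x,y-1)+c\,\big(b(x)\beta(y+1)-b(x+1)\beta(y)\big),
\end{split}
\end{equation}
where the subscript on $\Delta$ indicates the variable on which it acts.

\subsection{The Case $N$ Odd}

For $N=2m+1$ we add an immobile walker at the site $-1$. It meets no other
walker, and the weight $c^\nu$ becomes the Pfaffian weight of the $N+1$ walkers.
We can therefore use (\ref{EMK}) with one more basis vector $*$. On the sites
$x\ge0$ it has $\Phi_*=0$ and $\Psi_*(t,x)=-c^x\psi_t(c)$, and for a polynomial
$f$ we have $\langle *,f\rangle=\phi(c)f(c)$.

As a basis we take $*$, the polynomial $z^mQ$, and the polynomials $(z-c)g$ with
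$\deg g<2m$. This is a basis because $Q(\sigma_c)\ne0$. The vector $*$ is skew
orthogonal to every $(z-c)g$. For $1\le j\le m$ we have
\[
[z^j]\,\omega Q={\cal L}\Big(Q\,\frac{z^j-z^{-j}}{z-1/z}\Big)=0,
\]
so $z^mQ$ is skew orthogonal to all polynomials of degree at most $2m$. Since
$(z-c)(1/z-c)=\Delta$, the product $\langle(z-c)f,(z-c)g\rangle$ equals
(\ref{skew}) evaluated at $c=0$. The matrix $A$ is thus block diagonal, and the
larger block is inverted by the case $c=0$ of (\ref{CD}) and (\ref{Rsum}).

{\it For $N=2m+1$ the kernel is obtained from (\ref{K}) by taking
\begin{equation}\label{odd1}
R(z,w)=\frac{(z-c)(w-c)(zw)^m}{h\,(zw-1)}
\Big(P_{2m}(\sigma)\frac{P_{2m-1}(\sigma')}{\sigma'}
-\frac{P_{2m-1}(\sigma)}{\sigma}P_{2m}(\sigma')\Big)
\end{equation}
and adding to $K_{12}$ and $K_{22}$, respectively, the terms
\begin{equation}\label{odd2}
\Xi_t(y)\,[z^{x-m}]\phi_sQ,\qquad
\Xi_t(y)\,[z^{x-m}]\chi_sQ-\Xi_s(x)\,[z^{y-m}]\chi_tQ,
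\end{equation}
where $\Xi_t(y)=c^{y-m}/(\phi_t(c)Q(\sigma_c))$.}

\section{Scaling Limits}

From now on $N=2m\to\infty$, and we consider the end points. Define $k>0$ by
\begin{equation}\label{k}
\sum_{t=1}^Mr_t=N+M,\qquad r_t=(1-v_tk^2)^{-1/2}.
\end{equation}
We assume that, for some fixed $\epsilon>0$,
\begin{equation}\label{hyp}
\epsilon\le p_t\le1-\epsilon,\qquad \epsilon\le N/M\le1/\epsilon,\qquad
k\le1-\epsilon .
\end{equation}
The $p_t$ may depend on $N$, and all estimates are uniform under (\ref{hyp}). The
inequality $k<1$ is equivalent to $\sum_t|p_t-q_t|^{-1}>N+M$. For unbiased
walkers $1-k^2=M^2/(N+M)^2$, so that every ratio $N/M$ is allowed.

The limits are expressed through the function
\begin{equation}\label{xi}
\xi(u)=\frac{N+M}2+\frac12\sum_{t=1}^Mr_t\,\frac{u+\zeta_t}{1+\zeta_tu},\qquad
\zeta_t=r_t(p_t-q_t).
\end{equation}
The $|\zeta_t|$ are bounded away from $1$. Hence $\xi'\asymp N$ on $[-1,1]$, and
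${\rm Im}\,\xi$ has the sign of ${\rm Im}\,u$.

\subsection{Asymptotics of the Polynomials}

Let $J=\sqrt{\sigma^2-k^2}\sim\sigma$ and
$H=\sum_tv_tr_t/(1-v_t\sigma^2)$, and define $G$ by
\begin{equation}\label{G}
G'(\sigma)=\sum_t\frac{v_t\sigma}{1-v_t\sigma^2}-HJ,\qquad
e^{2G(k)}\prod_t(1-v_tk^2)=1 .
\end{equation}
The poles of $G'$ cancel, and $G'\sim N/\sigma$ at infinity by (\ref{k}). So, up
to a constant, $G$ is the logarithmic potential of the measure
$\pi^{-1}H\sqrt{k^2-\sigma^2}\,d\sigma$ of mass $N$ on $[-k,k]$. Since $H>0$ on
$(-1,1)$, the modulus of $e^{2G}\prod_t(1-v_t\sigma^2)$ equals $1$ on $[-k,k]$
and is smaller on the rest of $[-1,1]$. This measure is therefore $N$ times the
equilibrium measure of the weight, and it is one-cut regular, uniformly under
(\ref{hyp}).

The standard Riemann--Hilbert asymptotics \cite{DKMVZ} thus apply; see
\cite{KSSV} for bounded intervals and uniformity in the potential. The factor
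$\sqrt{1-\sigma^2}$ is analytic and positive near $[-k,k]$, and enters only
through its Szeg\H o function, as in \cite{C}. The matrix formed from $P_n$ and
$C_n$, $n=N,N-1$, equals the usual parametrix up to a factor $I+O(1/N)$. We use
the following consequences.

(a) On bounded sets, $P_n=O(N^{1/6}\sqrt h\,e^{G})$.

(b) On compact subsets of $\mathbb C\setminus[-1,1]$ we have
$|P_n|\asymp\sqrt h\,|e^G|$ and $|C_n|\asymp\sqrt h\,|e^{-G}|$.

(c) We have $h_N/h=k^2/4+O(1/N)$. In a complex neighbourhood of any compact
subinterval of $(-k,k)$,
\begin{equation}\label{PR}
C_n^\pm=\pm i\sqrt{2\pi h_nW}\,(k^2-\sigma^2)^{-1/4}e^{\mp i\Theta_n}
\big(1+O(1/N)\big).
\end{equation}
Here $\Theta_n$ is analytic and real on the real axis, with
$\Theta_n'=-H\sqrt{k^2-\sigma^2}+O(1)$ and
$\Theta_N-\Theta_{N-1}=\arccos(\sigma/k)$.

To return to the variable $z$, let $\Gamma$ be the arc of the unit circle on
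which $|\sigma|\le k$. Off this arc put
\begin{equation}\label{u}
F(z)=\phi(z)z^me^{G(\sigma)},\qquad
u(z)^2=\frac{k^2-\sigma^2}{1-\sigma^2}=k^2+(1-k^2)\Big(\frac{z-1}{z+1}\Big)^2,
\end{equation}
where ${\rm Re}\,u$ is positive for $|z|>1$ and negative for $|z|<1$.
Differentiating, we obtain
\[
\frac{zF'}{F}=\frac{N+M}2+\frac12\sum_t
\frac{p_t-q_t+v_tr_tu\,(1-\sigma^2)}{1-v_t\sigma^2}.
\]
We substitute $\sigma^2=(k^2-u^2)/(1-u^2)$ and
$v_t(1-k^2)=r_t^{-2}-(p_t-q_t)^2$. The factor $1-\zeta_tu$ then cancels from the
$t$-th term, leaving
\begin{equation}\label{logF}
zF'(z)/F(z)=\xi(u(z)),\qquad |F|=1\ \mbox{ on }\Gamma .
\end{equation}
For $|z|>1$ the imaginary parts of $z$, $u$ and $\xi$ have the same sign. Hence
\begin{equation}\label{mono}
|F(re^{i\theta})|\ \mbox{ decreases with }|\theta|\in[0,\pi],\qquad r>1 .
\end{equation}
Integrating (\ref{logF}) along the positive axis, we also get
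\begin{equation}\label{real}
|F(r)|\ge r^{\xi(k)},\qquad |F(1/r)|\ge r^{-\xi(-k)},\qquad r>1 .
\end{equation}

Next put
${\cal F}(z)=\phi(z)z^mC^+_{N-1}(\sigma)/(2\pi i\sqrt h\,W(\sigma))$. By
(\ref{Q}),
\begin{equation}\label{res}
\hat\alpha(1/c)\,{\cal F}(c)=\frac{i}{2(c^{1/2}+c^{-1/2})}.
\end{equation}
For fixed $c>1$, (b) and (\ref{real}) show that
$|C_n^-/(P_nW)|\asymp|F(c)F(1/c)|^{-1}$ is exponentially small at $\sigma_c$.
Thus $C_n^+\sim2\pi iP_nW$ there, and
\begin{equation}\label{res2}
\hat\alpha(c)\hat b(1/c)=\hat\alpha(1/c)\hat b(c)=-\frac{1+o(1)}{c-1/c},\qquad
|\hat b(c^{\pm1})|\asymp|F(c^{\pm1})| .
\end{equation}
Together with (b), this also shows that $\lambda=O(1)$ for every fixed $c>0$. Let
$E^\circ$ be the operator with kernel $e^\circ(y-x)$. By (\ref{eo}),
\begin{equation}\label{beta}
\beta(y)=(E^\circ\alpha)(y)+c^{-y-1}\hat\alpha(c)-c^{y-1}\hat\alpha(1/c)
\qquad(c>1).
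\end{equation}
By (\ref{real}) and (\ref{res2}), the last two terms are $O(c^{\xi(-k)-y})$ and
$O(c^{y-\xi(k)})$.

\subsection{The Bulk}

{\it Fix $c>0$. Let $x_0=\xi(u_0)$ be an integer with $|u_0|\le k-\epsilon$, and
put
\begin{equation}\label{theta}
\theta_0=2\arccos\sqrt{\frac{1-k^2}{1-u_0^2}} .
\end{equation}
Then the density at $x_0$ is $\theta_0/\pi+o(1)$. More generally, for $x,y$ at a
bounded distance from $x_0$ we have $K(x,y)={\cal K}(y-x)+o(1)$, where
\begin{equation}\label{bulkK}
\begin{split}
{\cal K}_{11}(d)&=\frac1{2\pi}\int_0^{\theta_0}
 \frac{1+c^2-2c\cos\theta}{\sin\theta}\,\sin(d\theta)\,{\rm d}\theta,\qquad
{\cal K}_{12}(d)=\frac{\sin(d\theta_0)}{\pi d},\\
{\cal K}_{22}(d)&=-\frac2\pi\int_{\theta_0}^{\pi}
 \frac{\sin\theta}{1+c^2-2c\cos\theta}\,\sin(d\theta)\,{\rm d}\theta .
\end{split}
\end{equation}}
Thus the biases enter only through the density. The limiting correlations are
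unchanged under $c\mapsto1/c$.

To prove this, note that by (\ref{wr}) and (\ref{PR}) we have, for $z=e^{i\theta}$
and $|\sigma|\le k-\delta$,
\begin{equation}\label{wkb}
\frac{\phi z^mP_n}{\sqrt{h_n}}
=\kappa\sum_\pm e^{i(\arg\phi+m\theta\mp\Theta_n)}+O(1/N),\qquad
\kappa=\frac{(k^2-\sigma^2)^{-1/4}}{2\sqrt{\cos(\theta/2)}} .
\end{equation}
By the calculation leading to (\ref{logF}), the phases have $\theta$-derivatives
$\xi(\pm|u|)+O(1)$. The rest of the circle carries a squared $L^2$ norm
$O(\sqrt\delta)+o(1)$. Near $\sigma=\pm k$ this holds because (\ref{wkb})
accounts for all but $O(\sqrt\delta)+o(1)$ of $\int P_n^2W/h_n=1$. Away from
$\Gamma$ it holds by (a), since $F$ is exponentially small there.

We call a sequence $f$ oscillatory if $\hat f$ is the left side of (\ref{wkb})
times a bounded factor with uniformly bounded derivative. Examples are $a$, and
$\ell(z)b$ for any fixed rational $\ell$ which vanishes at $z=1$ and has no pole
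on the unit circle. Let $\hat f_\pm$ denote the two resulting terms on $\Gamma$.
For oscillatory $f$ and $g$ we claim that $\max_x|f(x)|\to0$ and
\begin{equation}\label{loc}
\sum_{x>x_0}f(x)\overline{g(x)}=\frac1{2\pi}\sum_\pm
\int_{\xi(\pm|u|)>x_0}\hat f_\pm\,\overline{\hat g_\pm}\,{\rm d}\theta+o(1).
\end{equation}
Indeed, fix a site $x$. The function $\xi(\pm|u|)$ is strictly monotone in
$|\theta|$. So the part of $\hat f_\pm$ where $|\xi(\pm|u|)-x|<2\delta N$ or
$|\sigma|>k-\delta$ has an $L^2$ norm which tends to zero with $\delta$, uniformly
in $N$ and $x$. Remove this part with a smooth cutoff. On each remaining piece the
derivative of the phase is either above $x+\delta N$ or below $x-\delta N$. One
integration by parts shows that the Fourier coefficients of the piece at $x$ and
on the opposite side of $x$ have $\ell^2$ norm $O(N^{-1/2})$. This gives
$f(x)\to0$. Parseval's identity then gives (\ref{loc}), because products of terms
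with opposite signs oscillate rapidly.

We next show that $b$ and $\beta$ are bounded near $x_0$, with differences $o(1)$.
In the Fourier integral for $b(x)$, the part $|\theta|>\delta$ is $O(1)$. The
remaining part is a sum of two principal value integrals
$\int g\,e^{i\Omega}\,{\rm d}\theta/\theta$, where $g,g'=O(1)$, $\Omega''=O(N)$,
and $|\Omega'|\asymp N$ because $|u_0|\le k-\epsilon$. Such an integral is $O(1)$:
estimate it directly for $|\theta|<1/N$, and integrate by parts elsewhere. The
differences of $b$ form an oscillatory sequence. For $c=1$ the same argument
applies to $\beta=Ea$, since $\hat e=i\cot(\theta/2)$ and
$\beta(y)-\beta(y+1)=a(y)+a(y+1)$. For $c\neq1$ both $E^\circ a$ and $E^\circ b$
are oscillatory, so $\beta=o(1)$, by (\ref{beta}) if $c>1$. Consequently the last
terms in (\ref{end2}) are $o(1)$.

Put $d=y-x$. Shifting the summation index in $\{b,a\}$ produces boundedly many
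terms $ab=o(1)$. Hence
\[
D(x,y)=\sum_{j>x_0}a(j)\big(b(j+d)-b(j-d)\big)+o(1).
\]
By (c), the integrand of (\ref{loc}) for this sum is
\[
\kappa^2\,\frac{i\sin(d\theta)}{\sigma}\big(\sigma\mp i\sqrt{k^2-\sigma^2}\big)
=i\kappa^2\sin(d\theta)\pm\frac{\sin(d\theta)}{2\sin\theta}.
\]
The first term is odd and integrates to zero. If $u_0\ge0$, only the upper sign
contributes, on $|\theta|<\theta_0$. If $u_0<0$, the two signs cancel on
$|\theta|>\theta_0$. In both cases
\begin{equation}
D(x,y)=\frac1{2\pi}\int_0^{\theta_0}\frac{\sin(d\theta)}{\sin\theta}\,{\rm d}\theta+o(1),
\end{equation}
and (\ref{end2}) yields the limits of $K_{11}$ and $K_{12}$.

For the last element we use $K_{22}=E_x(K_{12}-I)$ and $K_{22}(y,y)=0$, where
$I(x,y)=\delta_{xy}$. At $c=1$ the relation $(Ef)(x)-(Ef)(x+1)=f(x)+f(x+1)$
determines $K_{22}$ from $K_{12}$ by a finite recursion, which $\cal K$ also
satisfies. For $c\ne1$ we have instead
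\[
\Delta_xK_{22}(x,y)=(K_{12}-I)(x+1,y)-(K_{12}-I)(x-1,y),
\]
and again $\cal K$ satisfies the same relation. So, for each fixed $d$,
\[
K_{22}(y-d,y)={\cal K}_{22}(d)+\mu_N(c^d-c^{-d})+o(1),
\]
with $\mu_N$ independent of $d$. The two-point function
\begin{equation}\label{rho2}
K_{12}(x,x)K_{12}(y,y)-K_{12}(x,y)K_{12}(y,x)-K_{11}(x,y)K_{22}(x,y)
\end{equation}
is a probability, so that $|K_{11}K_{22}|\le3+o(1)$. As $d\to\infty$,
${\cal K}_{11}(d)\to(1-c)^2/4\neq0$ and ${\cal K}_{22}(d)$ remains bounded. Hence
$\limsup_N|\mu_N|=O(|c^d-c^{-d}|^{-1})$ for all large $d$, and $\mu_N\to0$. This
completes the proof of (\ref{bulkK}).

\subsection{The Edge for $c<1$ and Near $c=1$}

Define the length $L\asymp N^{1/3}$ by
\begin{equation}
L^3=\frac{(1-k^2)\,\xi'(k)}{8k}.
\end{equation}
For unbiased walkers $L^3=M^2/(16\sqrt{N(N+2M)})$. For a $2\times2$ kernel put
\[
{\cal P}_s[K]=1+\sum_{n\ge1}\frac{(-1)^n}{n!}\int_{(s,\infty)^n}
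\Pf[K(X_i,X_j)]\,{\rm d}X_1\cdots {\rm d}X_n .
\]
For functions on the line let
$\{f,g\}(X,Y)=\int_0^\infty f(X+r)g(Y+r)\,{\rm d}r$, and write
$\Ai_1(X)=\int_X^\infty\Ai$.

{\it For fixed $0<c<1$,
\begin{equation}\label{GSE}
{\rm Prob}\big(x_N\le\xi(k)+Ls\big)\to
{\cal P}_s\begin{bmatrix}\partial_X\partial_Y{\cal D}&-\partial_X{\cal D}\\
-\partial_Y{\cal D}&{\cal D}\end{bmatrix}=F_{\rm GSE}(s),
\end{equation}
where ${\cal D}=\frac14(\{\Ai_1,\Ai\}-\{\Ai,\Ai_1\})$. For $c=e^{-\tau/L}$ with
fixed real $\tau$,
\begin{equation}\label{cross}
{\rm Prob}\big(x_N\le\xi(k)+Ls\big)\to{\cal P}_s[K^\tau],
\end{equation}
where
\begin{equation}\label{Ktau}
\begin{split}
K^\tau_{11}&=\tfrac14\big(\{f_1,f_2\}-\{f_2,f_1\}\big),\qquad
K^\tau_{12}=\tfrac12\big(\{f_1,\Ai\}-\{f_2,f_3\}\big),\\
K^\tau_{22}&=\{f_3,\Ai\}-\{\Ai,f_3\}-\sgn(Y-X)\,e^{-\tau|Y-X|},
\end{split}
\end{equation}
with $f_1=\Ai+\tau\Ai_1$, $f_2=-\Ai'-\tau^2\Ai_1$ and
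$f_3(X)=\int_0^\infty e^{\tau r}\Ai(X+r)\,{\rm d}r-e^{\tau^3/3-\tau X}$.}

Here $F_{\rm GSE}$ is normalized as in \cite{BBCS}. Up to conjugation,
(\ref{Ktau}) is the crossover kernel of symmetrized last passage percolation
\cite{BaR2,BBCS}. At $\tau=0$ it is the GOE kernel.

To prove both statements we compute coefficients on the circle $z=e^\gamma$,
$\gamma=A_0/L+i\theta$, with a fixed $A_0>|\tau|$ (take $\tau=0$ if $c<1$ is
fixed). By (\ref{u}), $u=k+(1-k^2)\gamma^2/(8k)+O(\gamma^4)$. Hence
\[
S(\gamma):=\int_0^\gamma\big(\xi(u)-\xi(k)\big)\,{\rm d}\gamma'
=\tfrac13L^3\gamma^3+O(N\gamma^5).
\]
The function $S$ is imaginary for imaginary $\gamma$. Integrating $S'$ horizontally
from the imaginary axis gives
\begin{equation}\label{ReS}
{\rm Re}\,S\le O(1)-\tfrac12A_0L^2\theta^2,\qquad|\theta|\le\delta,
\end{equation}
for a small fixed $\delta$. By (\ref{logF}), (\ref{mono}) and (a), the range
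$|\theta|>\delta$ contributes terms exponentially small in $L^2$, relative to
$|z|^{\xi(k)-x}$. For $|\theta|\le\delta$ we split $P_n$ according to (\ref{wr}).
The term with $C_n^-$ has logarithmic derivative $\xi(-u)+O(1)$, which is smaller
than $\xi(k)$ by an amount of order $N$. So it too is exponentially small in $L^2$.
The term with $C^+_n$ is governed by
\begin{equation}
{\cal F}(z)={\cal F}(1)\,z^{\xi(k)}e^{S(\gamma)+O(\gamma)},\qquad
\frac{C_N^+}{C^+_{N-1}}=-\frac{ik}2+O(|\gamma|+1/N).
\end{equation}
Since $P_{N-1}(0)=0$, the number $C^+_{N-1}(0)$ is real. Thus (\ref{PR}) gives
${\cal F}(1)=i\mu/(2k)$, with $\mu$ real and $\mu^2=k+o(1)$.

Now put $\gamma=Z/L$ and $x=\xi(k)+LX$. Then $\sigma\sim-iZ/(2L)$, and
$\int e^{Z^3/3-XZ}{\rm d}Z/(2\pi i)=\Ai(X)$ on ${\rm Re}\,Z=A_0$. By (\ref{ReS})
and dominated convergence,
\begin{equation}\label{ab}
\frac{4L}{\mu}\,a(x)\to\Ai(X),\qquad -\frac k\mu\,b(x)\to\Ai_1(X).
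\end{equation}
For $X\ge s$ the left sides are $O(e^{-A_0X})$. The same argument applies when
$\hat a$ or $\hat b$ is multiplied by any of the rational functions below, each
being replaced by its leading term in $Z$.

For $c=e^{-\tau/L}$ we have $\sigma_c\sim i\tau/(2L)$. By (\ref{Q}) the ratio
$\hat\alpha/\hat a$ tends to $(Z+\tau)/Z$, while $L^2\Delta\to\tau^2-Z^2$. Therefore
\begin{equation}
\frac{4L}\mu\,\alpha\to f_1,\qquad \frac{kL^2}\mu\,\Delta b\to f_2,\qquad
\frac{kL}{2\mu}\,b'\to\Ai,\qquad \frac2\mu\,\beta\to f_3 .
\end{equation}
For the last limit, note that our circle encloses both $c$ and $1/c$. So $\beta(y)$
is the coefficient of $(1/z-z)\hat\alpha/\Delta$ on this circle, minus the residue
term $c^{y-1}\hat\alpha(1/c)$. The coefficient involves the factor $1/(Z-\tau)$ and
gives the integral in $f_3$. By (\ref{res}) the residue term gives
$e^{\tau^3/3-\tau X}$. In particular $\beta=O(e^{|\tau|X})$.

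Inserting these limits in (\ref{end}), we see that $L^2K_{11}$, $LK_{12}$ and $K_{22}$
converge to (\ref{Ktau}) for $X\ne Y$. They are $O(e^{-A_0(X+Y)})$,
$O(e^{-A_0X+|\tau|Y})$ and $O(e^{|\tau|(X+Y)})$, respectively. By Hadamard's
inequality the scaled $n$-point Pfaffian is at most
\[
{\rm const}^n\,(2n)^{n/2}\prod_ie^{-(A_0-|\tau|)X_i}.
\]
The inclusion-exclusion series for the absence of walkers above $\xi(k)+Ls$
therefore converges term by term, which proves (\ref{cross}).

For fixed $c<1$ we use a different series. Let
$(\Lambda f)(x)=\sum_{y<x}c^{x-y-1}f(y)$. Then
\[
A_{ij}=\sum_x\big((\Lambda\Phi_i)(x)\Phi_j(x)-\Phi_i(x)(\Lambda\Phi_j)(x)\big),
\qquad\Phi_i=\Phi_i(M,\cdot).
\]
The total weight of the configurations with $x_N\le n$ is the Pfaffian of the same
matrix with the sum restricted to $x\le n$. Each summand is unchanged if we replace
$\Lambda$ by $\Lambda'=\Lambda-(1-c)^{-1}$, which is multiplication by
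$(z-1)/((1-c)(1-cz))$. Expanding the Pfaffian in the omitted summands, we find that
${\rm Prob}(x_N\le n)$ is the series ${\cal P}_n$, with sums in place of integrals, for
the kernel
\[
\begin{bmatrix}\Lambda'_x\Lambda'_yK_{11}&\Lambda'_xK_{11}\\
\Lambda'_yK_{11}&K_{11}\end{bmatrix}.
\]
By (\ref{ab}), $D\to\cal D$. The last term of $K_{11}$ in (\ref{end2}) is $O(1/L)$,
because $\lambda=O(1)$ and each difference gains a factor $1/L$. Thus
$K_{11}\to(1-c)^2\cal D$. Each factor $(1-c)^2L\Lambda'$ tends to $Z$, that is, to
$-\partial_X$ or $-\partial_Y$. The powers of $1-c$ cancel in the Pfaffians. All scaled
entries are $O(e^{-A_0(X+Y)})$, and (\ref{GSE}) follows as before.

\subsection{The Edge for $c>1$}

Fix $c>1$, let $u_c=u(c)>k$ be given by (\ref{u}), and put
\begin{equation}
x_c=\xi(u_c),\qquad V_c=\frac{2(1-k^2)\,c\,(c-1)}{u_c\,(c+1)^3}\,\xi'(u_c).
\end{equation}
These are the first two derivatives of $\log F$ with respect to $\log z$ at $z=c$. Both
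$x_c-\xi(k)$ and $V_c$ are of order $N$.

{\it The rightmost walker separates from the bulk, and
\begin{equation}\label{gauss}
{\rm Prob}\big(x_N\le x_c+s\sqrt{V_c}\big)\to
\frac1{\sqrt{2\pi}}\int_{-\infty}^se^{-r^2/2}\,{\rm d}r .
\end{equation}}

To see this, put $x_*=\xi(k)+\delta N$ with $\delta$ small. We apply Cauchy's estimate,
with (a) and (\ref{mono}), on a circle of fixed radius slightly larger than $1$. It
shows that $a$, $b$ and $E^\circ\alpha$ are exponentially small in $N$ for $x\ge x_*$.
Hence, for $x,y\ge x_*$, the element $K_{11}$ is exponentially small. By (\ref{end2})
and (\ref{beta}),
\begin{equation}\label{rank}
K_{12}(x,y)=-\hat\alpha(1/c)\,c^y\big(c\,b(x)-b(x+1)\big)+O(e^{-\delta'N})
\end{equation}
for some $\delta'>0$.

Multiply the diagonal of the main term by $e^{\gamma(x-x_c)}$, where
$\gamma=r/\sqrt{V_c}$ with fixed real $r$, and sum over all $x$. By (\ref{res2}) and (b)
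the result is
\[
(1+o(1))\,e^{-\gamma x_c}\,\frac{\hat b(ce^\gamma)}{\hat b(c)}
=(1+o(1))\,e^{-\gamma x_c}\,\frac{F(ce^\gamma)}{F(c)}\to e^{r^2/2}.
\]
The sites $x<x_*$ contribute negligibly to this sum. Indeed $b=O(N^{7/6})$, by
Cauchy's estimate on $|z|=e^{1/N}$, and $c^{x_*}/|F(c)|$ is exponentially small for
small $\delta$. The error in (\ref{rank}) is also negligible, since only $N+M$ sites can
be occupied. Thus the mean distribution of the walkers above $x_*$, centred at $x_c$
and scaled by $\sqrt{V_c}$, converges to the standard normal law, and its total mass
tends to $1$.

It remains to exclude two walkers in the window $|x-x_c|\le N^{2/3}$. Cauchy's estimate
on $|z|=c$ gives $b(x)=O(N^{1/6}|F(c)|c^{-x})$. In the window, therefore, $K_{12}$ and
$K_{22}$ are $O(N^2c^{|x-y|})=e^{O(N^{2/3})}$, by (\ref{rank}), (\ref{end}) and
(\ref{beta}). The main term of (\ref{rank}) has rank one and cancels in (\ref{rho2}),
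and $K_{11}$ is exponentially small. So the two-point function is exponentially small in
the window. With probability tending to one there is exactly one walker in the window
and none above it. This proves (\ref{gauss}).

The leftmost walker obeys the same three laws, by the reflection
$x\mapsto N+M-1-x$, $p_t\leftrightarrow q_t$. The formulas of \S3 also hold for odd $N$,
for times before $M$, and for strong biases with $\sum_t|p_t-q_t|^{-1}\le N+M$. We have
not derived the scaling limits in those cases.

\end{document}
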